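# Sharp Moser–Trudinger inequalities of every order on general domains without boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best exponential constant in the Moser–Trudinger inequality on $W^{m,n/m}(\Omega)$, with no boundary conditions, for every order $2\le m<n$ and every bounded $C^{1,\gamma}$ domain of $\mathbb R^n$. The case $m=2$ on a ball is due to Fontana and Morpurgo. The constant does not depend on the domain. For even $m$ it is explicit, and it equals Adams' constant exactly when $n\le 2m$. For odd $m$ it is given by a variational problem on the hemisphere. We also obtain the sharp trace inequalities. The proof needs only a logarithmic Dini condition on the normal. This condition is optimal whenever the constant is determined by the boundary, and on some $C^1$ domains the inequality fails for every positive constant.

## 1. Prologue

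Let $\Omega\subset\mathbb R^n$ be a bounded domain and $1\le m<n$ an integer. Put
$$p=\frac nm,\qquad \beta=\frac n{n-m},\qquad D^m=\begin{cases}(-\Delta)^{m/2}&m\text{ even},\\ \nabla(-\Delta)^{(m-1)/2}&m\text{ odd}.\end{cases}$$
Given a subspace of $W^{m,p}(\Omega)$ on which $D^m$ is injective, the Moser–Trudinger problem is to find the largest $\alpha$ for which
$$\int_\Omega\exp\Big[\alpha\Big(\frac{|u|}{\|D^mu\|_p}\Big)^\beta\Big]dx\tag{1}$$
is bounded on that subspace. For $W_0^{m,p}(\Omega)$ it was solved by Moser [Mo] when $m=1$ and by Adams [Ad] in general.

Without boundary conditions, the natural subspace is the orthogonal complement of the kernel of $D^m$. For $m=1$ it consists of the functions of mean zero. The answer in that case is due to Chang and Yang [CY] in the plane, to Leckband [Le] for balls, and to Cianchi [Ci1] for $C^{1,\gamma}$ domains, possibly with conical points. Trace versions are in [Ci2].

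For $m\ge2$ the kernel has infinite dimension. Fontana and Morpurgo [FM2] solved the problem for $m=2$ on the ball, using the explicit harmonic Bergman kernel. They found that Adams' constant survives for $n=3,4$ but not for $n\ge5$, and suggested that their results should extend to smooth domains. To my knowledge no other case with $m\ge2$ has been settled; see also the account in [MQ]. The second order trace inequality in $\mathbb R^4$ of [CLZ] imposes a Neumann condition.

This paper proves the extension suggested in [FM2], treats all orders, and examines how much boundary regularity is needed.

## 2. Statements of main results

From now on $2\le m<n$, functions are real valued, and $\ell=2\lfloor m/2\rfloor$, so that $D^m=\nabla^{m-\ell}D^\ell$. Let $R$ be the orthogonal projection of $L^2(\Omega)$ onto $\{h\in L^2(\Omega):D^mh=0\}$. It acts on $W^{m,p}(\Omega)\subset L^2(\Omega)$, and for $m=2$ it is the harmonic Bergman projection.

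Write $z=(z_1,z')$, $H=\{z_1>0\}$, $S=S^{n-1}$, $S_+=S\cap H$ and $\omega_{n-1}=|S|$. The fundamental solution of $D^\ell$ is
$$N(z)=c_\ell|z|^{\ell-n},\qquad c_\ell=\frac{\Gamma(\frac{n-\ell}2)}{2^\ell\pi^{n/2}\Gamma(\frac\ell2)}.$$
Adams' constant is $n/A$, where
$$A=\omega_{n-1}c_\ell^\beta\quad(m\text{ even}),\qquad A=\omega_{n-1}(c_\ell/\ell)^\beta\quad(m\text{ odd}).\tag{2}$$
At the boundary, the role of $N$ is played by
$$k(z)=\frac{2}{(\ell-1)!\,\omega_{n-1}}\,\frac{z_1^\ell}{|z|^n}.\tag{3}$$
For $F$ homogeneous of degree $-\ell$, put $[F]=\int_{S_+}kF$ and $\|F\|_*=\|\nabla^{m-\ell}F\|_{L^p(S_+)}$, where $\nabla$ is the Euclidean gradient. Define
$$A_\partial=\sup_F\Big(\frac{|[F]|}{\|F\|_*}\Big)^\beta,\tag{4}$$
where $F$ ranges over such functions that are smooth off the origin.

A *modulus* is an increasing, continuous, concave function $\eta$ with $\eta(0)=0$. A bounded $C^1$ domain is of class $C^{1,\eta}$ if its unit normal has modulus of continuity at most $C\eta$. We use the conditions
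$$\text{(D)}\quad\int_0^1\eta(r)\frac{dr}r<\infty,\qquad\qquad\text{(LD)}\quad\int_0^1\eta(r)\log\frac1r\,\frac{dr}r<\infty .$$
Both hold for $C^{1,\gamma}$ domains, $\gamma>0$.

**Theorem 1.** *Let $\Omega$ be a $C^{1,\eta}$ domain. Assume (LD), or only (D) if $A_\partial<A$. Then there is $C$ such that*
$$\int_\Omega\exp\Big[\frac{n}{\max\{A,A_\partial\}}\Big(\frac{|u-Ru|}{\|D^mu\|_p}\Big)^\beta\Big]dx\le C\tag{5}$$
*for all $u\in W^{m,p}(\Omega)$ with $D^mu\ne0$. The exponential constant cannot be increased.*

For even $m$, Proposition 9 gives
$$A_\partial=\Big(\frac2{(m-1)!\,\omega_{n-1}}\Big)^\beta\pi^{\frac{n-1}2}\,\frac{\Gamma(\frac{m\beta+1}2)}{\Gamma(\frac{n\beta}2)},\tag{6}$$
$$A_\partial<A\ \text{ if }n<2m,\qquad A_\partial=A\ \text{ if }n=2m,\qquad A_\partial>A\ \text{ if }n>2m.\tag{7}$$
For $m=2$ these are the constants of [FM2]. For odd $m$ and $n=2m$ it gives
$$A_\partial=\Big(1+\binom{2m-2}{m-1}^{-1}\Big)A.\tag{8}$$

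Theorem 1 is a case of the following trace inequality. The trace of $u-Ru$ is defined by continuity from $u\in C^\infty(\overline\Omega)$; see Section 5.

**Theorem 2.** *Let $\Omega$ be as in Theorem 1. Let $\nu$ be a Borel measure on $\overline\Omega$ such that, for some $\lambda\in(0,n]$,*
$$\nu(B(a,r))\le C_0r^\lambda\qquad(a\in\mathbb R^n,\ r>0).\tag{9}$$
*Then, with $M=\max\{A,A_\partial\}$,*
$$\int_{\overline\Omega}\exp\Big[\frac\lambda M\Big(\frac{|u-Ru|}{\|D^mu\|_p}\Big)^\beta\Big]d\nu\le C\tag{10}$$
*for all $u\in W^{m,p}(\Omega)$ with $D^mu\neq0$. If $\nu$ is carried by $\partial\Omega$ and (LD) holds, one can take $M=A_\partial$.*

*Conversely, suppose that $\nu(B(a,r))\ge cr^\lambda$ for some point $a$, some $c>0$ and all small $r$. Then (10) forces $M\ge A$ if $a\in\Omega$, and $M\ge A_\partial$ if $a\in\partial\Omega$.*

Thus, under (LD), the sharp constant for surface measure is $(n-1)/A_\partial$ in every dimension. For $m=2$, $n=3$ this is $7/4$ times the constant in Corollary 3 of the arXiv version of [FM2], so the sharpness asserted there fails in that dimension.

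The regularity assumptions are needed.

**Theorem 3.** *(a) Suppose $A_\partial\ge A$. For every modulus $\eta$ violating (LD), there is a $C^{1,\eta}$ domain on which (5) fails.*

*(b) For all $2\le m<n$ there is a $C^{1,\eta}$ domain, with $\eta(r)=1/\log(1/r)$ near $0$, on which (5) fails with every positive exponential constant.*

So, for $\eta(r)=\log^{-\sigma}(1/r)$, inequality (5) holds on all $C^{1,\eta}$ domains exactly when $\sigma>2$ if $A_\partial\ge A$, and exactly when $\sigma>1$ if $A_\partial<A$. Two questions remain open here. I do not have a closed form for $A_\partial$ when $m$ is odd and $n\ne2m$. When $A_\partial<A$, I do not decide what happens for moduli between (D) and $1/\log(1/r)$.

The proof of Theorem 2 has two parts. The first is a form of Adams' theorem.

**Theorem 4.** *Let $\operatorname{diam}\Omega\le1$, and let $\nu$ be a measure on $\Omega$ satisfying (9). Let $P\ge0$ be a kernel on $\Omega\times\Omega$ with*
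$$P(x,z)\le C_0|x-z|^{m-n},\tag{11}$$
$$\int_{\Omega\setminus B(x,r)}P(x,z)^\beta dz\le M\log\frac1r+C_0\qquad(0<r\le1).\tag{12}$$
*Suppose that $f\ge0$, $\|f\|_p\le1$, and $U$ is a Borel function with $|U(x)|\le\int_\Omega P(x,z)f(z)\,dz$ for $\nu$-a.e. $x$. Then*
$$\int_\Omega\exp(\lambda|U|^\beta/M)\,d\nu\le C(n,m,\lambda,M,C_0).$$

This is a variant of known results. Its proof follows the O'Neil and Adams–Garsia arguments of [Ad], [FM1], [FM3]. The use of an integral condition in place of a pointwise bound on the rearranged kernel is due to Morpurgo and Qin [MQ]. Here it removes the need for the uniform level set estimates that occupy much of [FM2].

The second part is a kernel estimate. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and
$$\Lambda(s)=\int_0^1\eta(r)\log\frac2{\max\{r,s\}}\,\frac{dr}r,\qquad0<s\le1.$$
The function $\Lambda$ is nonincreasing and bounded below by a positive constant. It is $o(\log(1/s))$ as $s\to0$ under (D), and it is bounded under (LD).

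**Theorem 5.** *Let $\Omega$ be a $C^{1,\eta}$ domain with $\operatorname{diam}\Omega\le1$, and assume (D). There is a kernel $P\ge0$ satisfying (11) with the following properties. For $u\in C^\infty(\overline\Omega)$, the function $u-Ru$ is continuous on $\overline\Omega$, and*
$$|u(x)-Ru(x)|\le\int_\Omega P(x,z)|D^mu(z)|\,dz\qquad(x\in\Omega).$$
*For $0<r\le1$ and $s=\max\{r,d(x)\}$,*
$$\int_{\Omega\setminus B(x,r)}P(x,z)^\beta dz\le A\log\frac sr+A_\partial\log\frac1s+C\Lambda(s).\tag{13}$$

## 3. Kernel computation: the canonical solution

**Convention.** In Sections 3–5 we assume (D) and, after a dilation, $\operatorname{diam}\Omega\le1$. The letters $C,c$ denote positive constants that may change from line to line. We write $I_jf(x)=\int_\Omega|x-z|^{j-n}f(z)\,dz$.

Call $e\ge0$ an *error kernel of order $j$* if
$$e(x,z)\le C|x-z|^{j-n},\qquad\int_\Omega\frac{e(x,z)}{(r+|x-z|)^j}\,dz\le C\Lambda(\max\{r,d(x)\})\quad(0<r\le1).$$
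The constant $1$ and $d(x)(d(x)+|x-z|)^{\ell-n-1}$ are error kernels of order $\ell$.

### Step 1: Reduction to a Dirichlet problem

We use the classical relation between Bergman projections and Dirichlet problems of twice the order; see for instance [KK].

Since $W_0^{\ell,2}(\Omega)\subset L^{n/(n-\ell)}$, for $f\in L^{n/\ell}(\Omega)$ there is a unique $w=\mathcal Gf\in W_0^{\ell,2}(\Omega)$ with $\Delta^\ell w=f$. Put $Tf=D^\ell w$. Then $T:L^{n/\ell}\to L^2$ is bounded and $D^\ell Tf=f$. By density of $C_c^\infty$ in $W_0^{\ell,2}$, the function $Tf$ is orthogonal to the kernel of $D^\ell$ in $L^2$.

For odd $m$, the kernel of $D^m$ is the orthogonal sum of the kernel of $D^\ell$ and $\mathbb R\,T1$. Hence, with $f=D^\ell u$,
$$u-Ru=Tf\quad(m\text{ even}),\qquad u-Ru=Tf-\frac{\langle Tf,T1\rangle}{\|T1\|_2^2}\,T1\quad(m\text{ odd}).\tag{14}$$
Also $\langle Tf,T1\rangle=\int_\Omega w$. This step does not use (D).

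### Step 2: The half-space

Boggio's formula for the Dirichlet Green function of $\Delta^\ell$ in $H$ ([GGS, §2.6], [RW, §3]) can be written as
$$G(x,z)=\frac{2(x_1z_1)^\ell}{\omega_{n-1}((\ell-1)!)^2}\int_0^1\frac{s^{\ell-1}\,ds}{(|x-z|^2+4sx_1z_1)^{n/2}}.\tag{15}$$
Let $\Gamma_0$ be the standard fundamental solution of $\Delta^\ell$. Its derivatives of order $\ell$ are homogeneous of degree $\ell-n$, because $\ell<n$, and $D^\ell\Gamma_0=N$.

The function $G$ is homogeneous of degree $2\ell-n$. The difference $G(x,z)-\Gamma_0(x-z)$ is smooth in $H\times H$, and $G/(x_1z_1)^\ell$ is smooth on $\overline H\times\overline H$ off the diagonal. So, for $x=de_1$ and $g=\partial_x^\gamma G(x,\cdot)$ with $|\gamma|=\ell$, scaling gives
$$|g(z)-\partial^\gamma\Gamma_0(x-z)|\le Cd^{\ell-n}\qquad(|z-x|\le d/2),\tag{16}$$
$$|\nabla^{\ell-i}g(z)|\le Cz_1^i\,|x-z|^{-n}\qquad(|z-x|\ge d/2,\ 0\le i\le\ell).\tag{17}$$
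At $x=0$ the only nonzero $x$-derivative of order $\ell$ is $\partial_{x_1}^\ell G(0,z)=k(z)$. Therefore
$$|D_x^\ell G(x,z)-(-1)^{\ell/2}k(z)|\le Cd\,|z|^{\ell-n-1}\qquad(|z|\ge2d).\tag{18}$$

### Step 3: Cutting off near the boundary

At a boundary point, take coordinates with that point as origin and $e_1$ as inner normal. In a ball of fixed radius $\rho_0$ the domain is $\{z_1>\varphi(z')\}$. After multiplying $\eta$ by a constant, $|\varphi(z')|\le r\eta(r)$ whenever $|z'|\le2r\le\rho_0$.

Let $\rho<\min\{\rho_0,1\}/3$ be so small that
$$\eta(\rho)\le\frac1{24},\qquad\delta:=\int_0^{2\rho}\eta(r)\frac{dr}r\le2^{-n}.$$
Fix a radial nonincreasing $\psi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$.

Let $x\in\Omega$ with $d=d(x)<\rho/2$. Use the coordinates at a nearest boundary point, chosen as a Borel function of $x$, so that $x=de_1$. Choose $J\ge0$ with $r_0:=2^{-J}\rho\in[2d,4d)$. For $0\le j\le J$ put
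$$r_j=2^jr_0,\qquad h_j=r_j\eta(r_j),\qquad\psi_0=\psi(\cdot/r_0),\qquad\psi_j=\psi(\cdot/r_j)-\psi(\cdot/r_{j-1})\quad(j\ge1).$$
Define
$$\chi(z)=\sum_{j=0}^J\psi_j(z)\,\theta(z_1/h_j),$$
and let $\tilde\chi$ be the same sum without the term $j=0$. Both functions lie in $C_c^\infty(\Omega\cap H)$ and take values in $[0,1]$. Moreover $\chi=1$ on $B(x,d/2)$.

The function $\zeta_j=\psi_j\,(\theta(z_1/h_j)-1)$ vanishes in $H$ outside the slab
$$Z_j=\{|z_1|\le3h_j,\ \ r_j/4\le|z'|\le2r_j\},$$
where the lower bound on $|z'|$ is omitted for $j=0$. On $Z_j$ we have $r_j/8\le|x-z|\le3r_j$. Set
$$E(x,z)=\sum_{j=0}^Jr_j^{-n}1_{Z_j}(z),\qquad\mathcal Ev(x)=\int_\Omega E(x,z)v(z)\,dz.$$
If $d(x)\ge\rho/2$, set $E(x,\cdot)=0$ and $\tilde\chi=0$.

**Lemma 6.** *With $C$ independent of $\rho$,*
$$\mathcal E1\le C\delta,\qquad\|\mathcal E\|_{L^2\to L^2}\le C\delta^{1/4},$$
$$E_1(x,z):=\int_\Omega E(x,y)|y-z|^{\ell-n}dy\le C\delta^{\ell/n}|x-z|^{\ell-n}.$$
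*Both $E_1$ and $|x-z|^\ell E(x,z)$ are error kernels of order $\ell$.*

**Proof.** We have $E(x,z)\le C|x-z|^{-n}$ and $\mathcal E1\le C\sum_j\eta(r_j)\le C\delta$. These two facts give the assertion about $|x-z|^\ell E$. They also give the bound on $E_1$: use the first where $|y-z|<\delta^{1/n}|x-z|$, and the second elsewhere.

For the $L^2$ bound we apply Schur's test with the weight $d^{-1/2}$. Since $\Omega$ is Lipschitz,
$$\int_\Omega E(x,z)d(z)^{-1/2}dz\le C\sum_jr_j^{-1}h_j^{1/2}\le C\delta^{1/2}d(x)^{-1/2}.$$
If $E(x,z)\ne0$ then $|x-z|\ge c\,d(z)$. Also $\int_{\Omega\cap B(z,r)}d^{-1/2}\le Cr^{n-1/2}$. Summing over dyadic annuli gives $\int_\Omega E(x,z)d(x)^{-1/2}dx\le Cd(z)^{-1/2}$, as required.

Finally,
$$\int_\Omega|y-z|^{\ell-n}(r+|x-z|)^{-\ell}dz\le C\log\frac2{\max\{r,|x-y|\}}.$$
Since $r_j\ge d(x)$, it follows that
$$\int_\Omega\frac{E_1(x,z)\,dz}{(r+|x-z|)^\ell}\le C\sum_j\eta(r_j)\log\frac2{\max\{r,r_j\}}\le C\Lambda(\max\{r,d(x)\}).\qquad///$$

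### Step 4: The representation formula

In the coordinates attached to $x$, define
$$K(x,z)=\psi\big(4(z-x)/d\big)N(z-x)+(-1)^{\ell/2}\tilde\chi(z)k(z).\tag{19}$$
The first term is supported in $B(x,d/2)$. The second is supported in $\{2d\le|z|\le2\rho\}$, where $|z|$ and $|x-z|$ are comparable.

**Proposition 7.** *If $\rho$ is small enough, there is an error kernel $e$ of order $\ell$ such that, for all $f\in C^\infty(\overline\Omega)$ and $x\in\Omega$,*
$$\Big|Tf(x)-\int_\Omega K(x,z)f(z)\,dz\Big|\le\int_\Omega e(x,z)|f(z)|\,dz.\tag{20}$$
*Moreover $|Tf|\le CI_\ell|f|$, and $Tf$ extends continuously to $\overline\Omega$.*

**Proof.** Let $w=\mathcal Gf$, extended by zero, and $W=|\nabla^\ell w|$. The function $w$ is smooth in $\Omega$, and $w-\Gamma_0*(f1_\Omega)$ is polyharmonic there. Interior estimates give, for $|\gamma|=\ell$ and any $\sigma>0$,
$$|\partial^\gamma w(x)-(\partial^\gamma\Gamma_0)*(f1_\Omega)(x)|\le C_\sigma(\|f\|_1+\|w\|_1)\qquad(d(x)\ge\sigma).\tag{21}$$

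Now let $d(x)<\rho/2$, and take $g$ as in Step 2. Since $\chi w\in C_c^\infty(H)$, we have $\partial^\gamma w(x)=\int g\,\Delta^\ell(\chi w)$. The function $\Delta^\ell(\chi w)-\chi f$ vanishes on $B(x,d/2)$, so integration by parts gives
$$\partial^\gamma w(x)=\int g\chi f+Q(\chi),\qquad Q(\zeta):=\int_{H\setminus B(x,d/2)}\big[D^\ell g\,D^\ell(\zeta w)-D^\ell(\zeta g)\,D^\ell w\big]dz.$$
The integrand of $Q(\zeta)$ vanishes where $\zeta$ is locally constant.

Write $\chi=\psi(\cdot/\rho)+\sum_j\zeta_j$. By (17) and $|\nabla^i\zeta_j|\le Ch_j^{-i}$,
$$|Q(\zeta_j)|\le Cr_j^{-n}\sum_{i=0}^\ell h_j^{-i}\int_{Z_j}|\nabla^{\ell-i}w|\le Cr_j^{-n}\int_{Z_j}W.$$
The last step is Poincaré's inequality on segments parallel to $e_1$. It applies because $w=0$ on $Z_j\cap\{z_1<-h_j\}$. Thus, with $C$ independent of $\rho$,
$$\Big|\partial^\gamma w(x)-\int g\chi f-Q(\psi(\cdot/\rho))\Big|\le C\,\mathcal EW(x),\qquad|Q(\psi(\cdot/\rho))|\le C_\rho\|W\|_1.\tag{22}$$

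By (16) and (17), $|g(z)|\le C|x-z|^{\ell-n}$. So (21) and (22) give, throughout $\Omega$,
$$W\le C_\rho(I_\ell|f|+\|W\|_1)+C_1\mathcal EW,$$
with $C_1$ independent of $\rho$. By Lemma 6 we can fix $\rho$ so that
$$C_1\mathcal E1\le\tfrac12,\qquad C_1E_1(x,z)\le\tfrac12|x-z|^{\ell-n},\qquad C_1\|\mathcal E\|_{L^2\to L^2}\le\tfrac12.$$
Iterate the inequality for $W$. Since $W\in L^2$, the remainder tends to zero, and
$$W\le C(I_\ell|f|+\|W\|_1).\tag{23}$$

We next remove the term $\|W\|_1$. The energy estimate and (23) give $\|W\|_\infty\le C\|f\|_\infty$, hence $\|\mathcal Gf\|_\infty\le C\|f\|_\infty$. As $\mathcal G$ is symmetric, $\|w\|_1\le C\|f\|_1$. Integrate (23) over $\{d<\sigma\}$ and use (21) on the rest of $\Omega$. For small $\sigma$ the term $\|W\|_1$ is absorbed, and we obtain
$$\|W\|_1\le C\|f\|_1,\qquad W\le CI_\ell|f|.$$

Return to (22). For $d(x)<\rho/2$ it now gives
$$\Big|Tf(x)-\int\chi(z)D_x^\ell G(x,z)f(z)\,dz\Big|\le C\int_\Omega(1+E_1(x,z))|f(z)|\,dz.$$
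By (16)–(18), $|\chi D_x^\ell G-K|\le Cd\,(d+|x-z|)^{\ell-n-1}$. This proves (20) near the boundary, and (21) proves it for $d(x)\ge\rho/2$.

For continuity at $a\in\partial\Omega$, apply (22) with $g=D_x^\ell G(x,\cdot)$ and an arbitrary $\rho'<\rho$ in place of $\rho$. Since $W$ is bounded, for $d(x)<\rho'/2$ we get
$$|Tf(x)-Q(\psi(\cdot/\rho'))|\le C\|f\|_\infty\Big(\rho'^{\,\ell}+\int_0^{2\rho'}\eta(r)\frac{dr}r\Big).$$
As $x\to a$, the nearest boundary point and its normal converge. So $Q(\psi(\cdot/\rho'))$ has a limit, by dominated convergence. Letting $\rho'\to0$ shows that $Tf$ has a limit at $a$. $\quad///$

## 4. Kernel estimates: proof of Theorem 5

### Step 1: The extremal problem on the hemisphere

**Lemma 8.** *There is $F_0$, homogeneous of degree $-\ell$ and locally $C^{m-\ell,\gamma}$ on $\overline H\setminus\{0\}$ for some $\gamma\in(0,1)$, such that*
$$[F_0]=\|F_0\|_*^p=A_\partial.$$
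*If $m$ is even, then $A_\partial=\int_{S_+}k^\beta$. If $m$ is odd, there is a continuous vector field $X$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $m-n$, with*
$$-\operatorname{div}X=k,\qquad|X_1(z)|\le C|z_1||z|^{\ell-n},\qquad\int_{S_+}|X|^\beta=A_\partial.\tag{24}$$

**Proof.** For even $m$, use Hölder's inequality and take $F_0=k^{\beta-1}$.

For odd $m$, minimize $\frac1p\int_S|\nabla F|^p-\int_SkF$ among functions homogeneous of degree $-\ell$ with $F|_S\in W^{1,p}(S)$. On $S$ we have $|\nabla F|^2=\ell^2F^2+|\nabla_SF|^2$, so the functional is coercive and strictly convex. Its unique minimizer $F_0$ is even in $z_1$ and invariant under rotations of $z'$.

Put $X=|\nabla F_0|^{p-2}\nabla F_0$. The Euler–Lagrange equation and evenness give $[F]=\int_{S_+}X\cdot\nabla F$ for all admissible $F$. Hölder's inequality, the choice $F=F_0$ and the density of smooth functions then give
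$$A_\partial=\int_{S_+}|X|^\beta=\|F_0\|_*^p=[F_0].$$

In polar coordinates, the Euler–Lagrange equation says that $-\operatorname{div}X=k$ off the origin. Weak solutions of the $p$-Laplace equation with locally bounded right side are locally $C^{1,\gamma}$ ([DB], [To]). Hence $X$ is continuous.

By symmetry, on $S\cap\{|z_1|<1\}$ we can write $X=a(z_1)z+b(z_1)(e_1-z_1z)$, with $a,b$ continuous and $b$ odd. The equation becomes
$$\ell a+(1-z_1^2)b'-(n-1)z_1b=-k.$$
So $b$ is $C^1$ near $0$, and $X_1=O(|z_1|)$ on $S$. $\quad///$

### Step 2: Representation in terms of $D^mu$

Let $u\in C^\infty(\overline\Omega)$. By (14) and Proposition 7, $u-Ru\in C(\overline\Omega)$. We find a kernel $\mathbf K$ and an error kernel $e$ of order $m$ such that
$$\Big|u(x)-Ru(x)-\int_\Omega\mathbf K(x,z)\cdot D^mu(z)\,dz\Big|\le\int_\Omega e(x,z)|D^mu(z)|\,dz.\tag{25}$$
For even $m$ this is (20), with $\mathbf K=K$.

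Let $m$ be odd. Adding a constant to $f$ does not change the right side of (14), so take $f$ to be $D^\ell u$ minus its mean. Sobolev's representation on Lipschitz domains gives $|f|\le CI_1|D^mu|$. The second term in (14) is $O(\|f\|_1)$, by Proposition 7.

The field $Y(y)=-yN(y)/\ell$ satisfies $-\operatorname{div}Y=N$. Put
$$\mathbf K(x,z)=\psi\big(4(z-x)/d\big)Y(z-x)+(-1)^{\ell/2}\tilde\chi(z)X(z).$$
This field has compact support in $\Omega$. We claim that $|K+\operatorname{div}_z\mathbf K|$ is an error kernel of order $\ell$. It involves only derivatives of the two cutoffs.

The first cutoff contributes $O(d^{\ell-n})$ on $B(x,d/2)$. For the second, the bound on $X_1$ in (24) cancels the factor $h_j^{-1}$ from differentiating $\theta(z_1/h_j)$. Hence $|X\cdot\nabla\tilde\chi|\le C|x-z|^{\ell-n}$. This term vanishes outside the slabs $Z_j$ and the two shells $r_0\le|z|\le2r_0$ and $\rho\le|z|\le2\rho$. Lemma 6 now gives the claim.

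Integrating by parts, we bound the left side of (25) by $\int e_0(x,y)|f(y)|\,dy$, where $e_0$ is an error kernel of order $\ell$. So (25) holds with
$$e(x,z)=C\int_\Omega e_0(x,y)|y-z|^{1-n}dy.$$
This is an error kernel of order $m=\ell+1$. Indeed, the pointwise bound follows from the composition of Riesz kernels, since $m<n$. The integral bound follows from
$$\int_{\mathbb R^n}|y-z|^{1-n}(r+|x-z|)^{-m}dz\le C(r+|x-y|)^{-\ell}.$$

### Step 3: Proof of (13)

Take $P=|\mathbf K|+e$. Then (11) holds, and $P^\beta\le|\mathbf K|^\beta+C|x-z|^{-m}e$. The last term contributes at most $C\Lambda(s)$ to (13).

The two terms of $\mathbf K$ have disjoint supports. By (2), the first contributes at most $A\log(s/r)$. On the support of the second, $|z-x|\ge r$ implies $\frac23s\le|z|\le1$. By Lemma 8 it contributes at most $A_\partial\log(1/s)+C$. This proves Theorem 5. $\quad///$

### Step 4: Comparing $A$ and $A_\partial$

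**Proposition 9.** *Statements (6) and (7) hold for even $m$. Formula (8) holds for odd $m$ and $n=2m$.*

**Proof.** Let $m$ be even. Formula (6) follows from Lemma 8, the identity $n+m\beta=n\beta$, and
$$\int_{S_+}z_1^s=\pi^{\frac{n-1}2}\,\Gamma\big(\tfrac{s+1}2\big)\big/\Gamma\big(\tfrac{n+s}2\big).$$
Put $a=(n-m)/2$ and $b=m/2$, so that $\beta=(a+b)/a$. By the duplication formula,
$$\log\frac{A_\partial}A=q(\beta)-\beta q(1),\qquad q(t)=\log\frac{\Gamma(ta)\Gamma(tb+\frac12)}{2\sqrt\pi\,\Gamma(t(a+b))}.$$
Binet's formula reads $\log\Gamma(x)=(x-\frac12)\log x-x+\frac12\log2\pi+\mu(x)$, where
$$\mu(x)=\int_0^\infty\Big(\frac s2\coth\frac s2-1\Big)\frac{e^{-xs}}{s^2}\,ds.$$
Using duplication again, we get
$$q(t)=\kappa t+\tfrac12\log\tfrac\beta2+\mu(ta)-\mu(t(a+b))+\mu(2tb)-\mu(tb),$$
with $\kappa$ independent of $t$. Set $h(x)=\beta\mu(x)-\mu(\beta x)$. Then
$$\log\frac{A_\partial}A=\frac{\beta-1}2\log\frac2\beta+\Big\{[h(b)-h(2b)]-[h(a)-h(a+b)]\Big\}.\tag{26}$$
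The function $x\mu''(x)=\int_0^\infty(\frac s{2x}\coth\frac s{2x}-1)e^{-s}ds$ is strictly decreasing. Hence $h''>0$, and $h(x)-h(x+b)$ is strictly decreasing in $x$. Both terms on the right of (26) therefore have the sign of $a-b$. This proves (7).

Now let $m$ be odd and $n=2m$. Then $p=2$, $X=\nabla F_0$ and $-\Delta F_0=k$. By homogeneity this equation also holds across the origin.

The function $k$ is $|z_1|^{\ell-1}/(\ell-1)!$ times the Poisson kernel of the half-space at height $|z_1|$. Hence
$$\hat k(\xi)=2\operatorname{Re}(|\xi'|+i\xi_1)^{-\ell}.$$
On $S$, with $\xi_1=\sin\vartheta$, we get $|\hat X|=2|\cos\ell\vartheta|$, while $|\hat Y|=1$. By Bochner's formula for spherical harmonics, the Fourier transform acts on functions homogeneous of degree $-n/2$ as a multiple of an isometry of $L^2(S)$. Since $n-2=2\ell$,
$$\frac{A_\partial}A=\frac{\int_S|X|^2}{2\int_S|Y|^2}=\frac{\int_{-\pi/2}^{\pi/2}(1+\cos2\ell\vartheta)\cos^{2\ell}\vartheta\,d\vartheta}{\int_{-\pi/2}^{\pi/2}\cos^{2\ell}\vartheta\,d\vartheta}=1+\binom{2\ell}\ell^{-1}.\qquad///$$

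**Remark.** For odd $m$ the boundary can determine the constant even when $n<2m$. For $m=3$, $n=5$, take $F=(|z|^2+2z_1^2)|z|^{-4}$ in (4) and bound the $L^{5/3}$ mean of $|\nabla F|$ by its $L^2$ mean. This gives $A_\partial/A\ge\frac12(468/245)^{5/4}>1$.

## 5. Conclusion: proofs of Theorems 4, 2 and 1

**Proof of Theorem 4.** Normalize $M=1$ and extend $f$ by zero. For an integer $t\ge0$ put $r=e^{-t}$. Let $\Sigma_t$ be a set of measure $|B(0,r)|$ on which $f$ takes its largest values, and let $L_t=\|f\|_{L^p(\Sigma_t)}$. Then $f\le CL_tr^{-m}$ a.e. off $\Sigma_t$, and $\|f\|_{L^p(B(x,r))}\le L_t$ for all $x$.

By Hölder's inequality,
$$\Big(\int_{B(x,r)\cap\Sigma_t}|x-z|^{m-n}f\,dz\Big)^p\le Cr^{\lambda/2}\int_{B(x,r)\cap\Sigma_t}|x-z|^{-\lambda/2}f^p\,dz.$$
By (9), the $\nu$-integral of the right side is at most $Cr^\lambda L_t^p$. Combine Chebyshev's inequality with the bound on $f$ off $\Sigma_t$. We get $\int_{B(x,r)}Pf\le CL_t$ outside a set of $\nu$-measure at most $Cr^\lambda$. Thus
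$$\nu\{|U|>\Phi_t\}\le Ce^{-\lambda t},\qquad\Phi_t:=\sup_x\int_{\Omega\setminus B(x,e^{-t})}P(x,z)f(z)\,dz+CL_t.$$
Sort the points $x$ by the first $t$ for which $|U(x)|\le\Phi_t$. This gives
$$\int e^{\lambda|U|^\beta}d\nu\le C\sum_{t\ge0}e^{-\lambda\Theta_t},\qquad\Theta_t:=t-\Phi_t^\beta.\tag{27}$$

Fix $x$ and integers $s\le t$. Let $a_1$ and $a_2$ be the integrals of $P(x,\cdot)^\beta$ over $\{|z-x|\ge e^{-s}\}$ and $\{e^{-t}\le|z-x|<e^{-s}\}$. By (12), $a_1\le s+C$ and $a_1+a_2\le t+C$. By (11) and Hölder's inequality, $\int_{\Sigma_s\setminus B(x,e^{-s})}Pf\le CL_s$. Since $L_t\le L_s$,
$$\Phi_t\le\sup_x\Big[a_1^{1/\beta}(1-L_s^p)^{1/p}+a_2^{1/\beta}L_s+CL_s\Big].$$
Apply Hölder's inequality for sums. When $s=t$, the bracket is at most $(a_1+C)^{1/\beta}(1-\frac12L_t^p)^{1/p}$. In general, it is at most $(a_1+\frac12a_2+1)^{1/\beta}(1+CL_s^p)^{1/p}$, and $a_1+\frac12a_2\le\frac12(s+t)+C$. Therefore
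$$\Theta_t\ge c\,tL_t^p-C,\qquad\Theta_t\ge\frac{t-s}2-CtL_s^p-C.\tag{28}$$

Suppose that $0<s<t$ and $\Theta_s,\Theta_t\le\mu$, where $\mu\ge1$. By (28), $L_s^p\le C\mu/s$, and then $t-s\le C_2\mu t/s$. If $s\ge2C_2\mu$, this forces $t\le2s$, and hence $t-s\le2C_2\mu$. So at most $C\mu$ integers $t$ satisfy $\Theta_t\le\mu$. Since also $\Theta_t\ge-C$, the sum in (27) is bounded. $\quad///$

**Proof of Theorem 2: the inequality.** Let $u\in C^\infty(\overline\Omega)$ with $\|D^mu\|_p=1$, and put $U=u-Ru$. Under (LD), $\Lambda$ is bounded. If $A_\partial<A$, then (D) gives $C\Lambda(s)\le(A-A_\partial)\log(1/s)+C$. In either case (13) implies (12) with $M=\max\{A,A_\partial\}$. So Theorem 4 gives (10) for measures carried by $\Omega$.

A measure on $\partial\Omega$ splits into finitely many pieces, each of which is moved into $\Omega$ by arbitrarily small translations. Translations preserve (9), and $U$ is continuous on $\overline\Omega$. Hence (10) holds for these measures too.

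For the improved constant on $\partial\Omega$, assume (LD) and replace $P$ by $P\,1_{\{|z-x|\ge d(x)\}}$. By (13), this kernel satisfies (12) with $M=A_\partial$. The discarded part of the potential is at most $Cd(x)^m\|D^mu\|_\infty$. Apply Theorem 4 to the translated measures and to the continuous function $(|U|-Cd^m\|D^mu\|_\infty)_+$, and let the translations tend to zero.

Inequality (10) implies $\|u-Ru\|_{L^1(\nu)}\le C\|D^mu\|_p$. So $u\mapsto u-Ru$ extends continuously from $C^\infty(\overline\Omega)$ to a map $W^{m,p}(\Omega)\to L^1(\nu)$. This is the trace, and for Lebesgue measure it is the function $u-Ru$ itself. Fatou's lemma extends (10) to $W^{m,p}(\Omega)$.

**Proof of Theorem 2: sharpness.** First let $a\in\partial\Omega$, and take $a=0$ with inner normal $e_1$. Let $F$ be as in (4), with $[F]>0$, and put
$$f_\varepsilon=(1-\psi(\cdot/\varepsilon))F,\qquad L=\log(1/\varepsilon).$$
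Choose $u_\varepsilon\in C^\infty(\overline\Omega)$ with $D^\ell u_\varepsilon=f_\varepsilon$, by convolving $N$ with a compactly supported extension. Since $\Omega$ is $C^1$,
$$\|D^mu_\varepsilon\|_p^p=(\|F\|_*^p+o(1))L.$$

Let $x\in\Omega\cap B(0,\varepsilon/4)$, with nearest boundary point $\bar x$ and inner normal $\mathbf n$ there. We have $|f_\varepsilon(z)|\le C(\varepsilon+|x-z|)^{-\ell}$. So the error in (20) is $O(\Lambda(\varepsilon))=o(L)$, and the second term in (14) is $O(1)$. The first term of (19) contributes nothing.

In the second term of (19), replace $\tilde\chi$ by the indicator of $\{(z-\bar x)\cdot\mathbf n>0,\ |z|<1\}$. The two differ only on the slabs $Z_j$, on $B(\bar x,2\varepsilon)$ and outside $B(\bar x,\rho)$, so the integral changes by $O(1)$. Moreover, for $|z|\ge\varepsilon$,
$$\Big|\frac{((z-\bar x)\cdot\mathbf n)_+^\ell}{|z-\bar x|^n}-\frac{(z_1)_+^\ell}{|z|^n}\Big|\le C\Big(\frac\varepsilon{|z|}+\eta(\varepsilon)\Big)|z|^{\ell-n}.$$
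It follows that $|u_\varepsilon-Ru_\varepsilon|=([F]+o(1))L$ uniformly on $\overline\Omega\cap B(0,\varepsilon/4)$. The integral in (10) is therefore at least
$$c\exp\Big[\lambda L\Big(\frac1M\Big(\frac{[F]}{\|F\|_*}\Big)^\beta-1+o(1)\Big)\Big].$$
If it stays bounded for every $F$, then $M\ge A_\partial$.

If $a=0\in\Omega$, take $F=|z|^{-\ell}$ instead. Now the first term of (19) gives $(\omega_{n-1}c_\ell+o(1))L$ on $B(0,\varepsilon/4)$, and all other terms are $o(L)$. Also $\|D^mu_\varepsilon\|_p^p=(\omega_{n-1}\ell^{(m-\ell)p}+o(1))L$. The same computation gives $M\ge A$.

This proves Theorem 2. Theorem 1 is the case of Lebesgue measure, for which the lower bound on $\nu$ holds at every point of $\overline\Omega$. $\quad///$

## 6. Counterexamples: proof of Theorem 3

The domains will be slightly larger than a half-space near one point. The growth they produce is of the kind described by the asymptotic formula of Kozlov and Maz'ya [KM], but we give a direct construction. For the failure of $L^q$ bounds for the harmonic Bergman projection at reentrant corners, see [CC].

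Suppose that an inequality of the form (5) holds on a $C^1$ domain. Then it holds for every $u\in L^2$ with $0\neq D^mu\in L^p$. To see this, approximate $D^\ell u$ in $W^{m-\ell,p}\subset L^{n/\ell}$ by smooth functions, and use (14) and Fatou's lemma. So it is enough to find counterexamples in this larger class.

Throughout this section, $t=\log(1/|y|)$ and $V_0=y_1^\ell/\ell!$.

### Step 1: Homogeneous solutions

**Lemma 10.** *Let $F$ be homogeneous of degree $-\ell$ and locally $C^{m-\ell,\gamma}$ on $\overline H\setminus\{0\}$. There is $V_F\in C^{\ell+m}(\overline H\setminus\{0\})$, homogeneous of degree $\ell$, whose derivatives of order less than $\ell$ vanish on $\partial H$, such that*
$$\Delta^\ell\big([F]\,tV_0+V_F\big)=F.$$
*Moreover, $F_1=-\Delta^\ell(|y|\partial_1V_0)$ satisfies $\kappa:=[F_1]=2\ell\,\omega_{n-2}/\omega_{n-1}>0$.*

**Proof.** By (15), $G(y,z)=V_0(y)k(z)(1+O(|y|/|z|))$ for $|z|\ge2|y|$. So the integral
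$$v(y)=\int_H\big[G(y,z)-V_0(y)k(z)1_{\{|z|>1\}}\big]F(z)\,dz$$
converges for $y\ne0$. It solves $\Delta^\ell v=F$ with zero Dirichlet data off the origin. The Schauder estimates [ADN] give $v\in C^{\ell+m}(\overline H\setminus\{0\})$. A change of variables gives
$$v(sy)=s^\ell\big(v(y)+[F]V_0(y)\log(1/s)\big).$$
Hence $V_F=v-[F]\,tV_0$ has the required properties.

For the last assertion put $V=|y|\partial_1V_0$. Let $\zeta(t)$ be a cutoff equal to $1$ on $[0,L]$ and supported in $[-1,L+1]$, with derivatives bounded independently of $L$. On $\partial H$, the function $k$ vanishes to order $\ell$ and $V$ to order $\ell-1$. So integration by parts leaves a single boundary term:
$$\int_H\zeta k\,\Delta^\ell V=\int_HV\Delta^\ell(\zeta k)-\int_{\partial H}\zeta\,\partial_1^\ell k\;\partial_1^{\ell-1}V.$$
The left side is $-[F_1]L+O(1)$. Since $k=\partial_{x_1}^\ell G(0,\cdot)$ is annihilated by $\Delta^\ell$, the first term on the right is $O(1)$. On $\partial H$ we have $\partial_1^\ell k\;\partial_1^{\ell-1}V=2\ell\,\omega_{n-1}^{-1}|y|^{1-n}$. Divide by $L$ and let $L\to\infty$. $\quad///$

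### Step 2: The domains and the test functions

For a smooth function $v(t)$, write $v_*=\sum_{j=1}^{2m+1}|v^{(j)}|$. Let $\epsilon(t)\ge0$ be smooth for large $t$, with $\epsilon+\epsilon_*\le C\eta(e^{-t})$. For large $t_0$, the map
$$z=\Psi(y)=y-\epsilon(t)|y|e_1$$
is a $C^1$ diffeomorphism of $\{|y|<e^{-t_0}\}$ onto a neighborhood of $0$.

Let $\Omega$ be a bounded domain, smooth away from $0$, that coincides with $\Psi(H)$ in this neighborhood. Its boundary there is the graph of $\varphi(z')=-|z'|\,\epsilon(\log(1/|z'|))$, and
$$|\nabla\varphi|+|z'||\nabla^2\varphi|\le C\eta(|z'|).$$
Since $\eta$ is concave, $\Omega$ is of class $C^{1,\eta}$.

With $q=\epsilon(t)|y|$, we have $\partial_{z_i}=\partial_i+(1-\partial_1q)^{-1}(\partial_iq)\,\partial_1$. Therefore
$$\Delta_z^\ell=\Delta^\ell+\epsilon\mathcal L+\mathcal R,\qquad\mathcal Lv=\Delta^\ell(|y|\partial_1v)-|y|\partial_1\Delta^\ell v.\tag{29}$$
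In $\mathcal R$, the coefficient of a derivative of order $j$ is $O((\epsilon^2+\epsilon_*)|y|^{j-2\ell})$. Its gradient satisfies the same bound with an extra factor $|y|^{-1}$. Note that $\mathcal LV_0=-F_1$.

Take $F_0$ from Lemma 8, and let $\phi\in C_c^\infty(t_0,\infty)$ with $0\le\phi\le1$. Define $a(t)\ge0$ by
$$a'=A_\partial\phi+\kappa\epsilon a,\qquad a(t_0)=0.\tag{30}$$
Put
$$\tilde w=aV_0+\phi V_{F_0}+\epsilon aV_{F_1},\qquad w=\tilde w\circ\Psi^{-1},\qquad u=D^\ell w,$$
with $w$ extended by zero to the rest of $\Omega$. The errors will be measured by
$$h=\phi_*+(\epsilon+\epsilon_*)\phi+(\epsilon^2+\epsilon_*)a.$$

By (30) and induction, $a^{(j+1)}$ and $(\epsilon a)^{(j)}$ are $O(h)$ for $1\le j\le2m$. So is $(\epsilon+\epsilon_*)a'$. Since $[F_0]=A_\partial$ and $[F_1]=\kappa$, Lemma 10 and (30) give
$$\Delta^\ell\tilde w=\phi F_0+\epsilon aF_1+O(h|y|^{-\ell}).$$
Also
$$(\epsilon\mathcal L+\mathcal R)\tilde w=-\epsilon aF_1+O(h|y|^{-\ell}).$$
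For odd $m$, the gradients of both remainders are $O(h|y|^{-m})$. The terms in $F_1$ cancel in (29). Thus, at $z=\Psi(y)$,
$$D^mu=\phi\,\nabla^{m-\ell}F_0+O(h|y|^{-m}),\qquad u=(-1)^{\ell/2}a+O(\phi+\epsilon a+h).\tag{31}$$

In both examples below, $a\le Ct$. Then $|\nabla^jw|\le Ct|y|^{\ell-j}$ for $j\le\ell$, so $w\in W_0^{\ell,2}(\Omega)$. By Step 1 of Section 3, $Ru=0$ for even $m$.

For odd $m$, subtract $(\int w)w_0$ from $w$, where $w_0\in C_c^\infty(\Omega)$ is fixed, has integral $1$, and is supported outside the neighborhood above. Then $\int w=0$, so again $Ru=0$. This does not change $u$ near $0$, and it adds $O(1)$ to $\|D^mu\|_p^p$.

### Step 3: Proof of (b)

Take $\epsilon=1/(\kappa t)$ and a fixed $\phi\not\equiv0$. For large $t$, (30) gives $a=ct$ with $c>0$, and so $h=O(1/t)$. Since $p>1$, (31) shows that $D^mu\in L^p$.

On the other hand, $|u|\ge\frac c2\log(1/|y|)$ near $0$. Since $\beta>1$, the function $\exp(\alpha|u|^\beta)$ is not integrable for any $\alpha>0$.

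### Step 4: Proof of (a)

Put $\epsilon_0(t)=\min\{\eta(e^{-t}),t^{-2}\}$. This function is nonincreasing. As (LD) fails, Cauchy condensation gives $\int^\infty t\epsilon_0\,dt=\infty$.

Let $\epsilon(t)=\int_0^1\epsilon_0(t+s)\vartheta(s)\,ds$, where $\vartheta\in C_c^\infty(0,1)$ is nonnegative with integral $1$. Then
$$\epsilon_0(t+1)\le\epsilon(t)\le\epsilon_0(t),\qquad\epsilon_*(t)\le C(\epsilon_0(t)-\epsilon_0(t+1)).$$
Hence
$$\int^\infty t\epsilon\,dt=\infty,\qquad\int^\infty(\epsilon+t\epsilon^2+t\epsilon_*)\,dt<\infty.$$

For large $L$, take $\phi$ supported in $[t_0+1,L]$ and equal to $1$ on $[t_0+2,L-1]$, with derivatives bounded independently of $L$. By (30), $a\le Ct$ everywhere, and $a\ge A_\partial t-C$ for $t\le L$. So $h$ is bounded and integrable, uniformly in $L$. The Jacobian of $\Psi$ is $1+O(\epsilon+\epsilon_*)$, and (31) gives
$$\|D^mu\|_p^p\le A_\partial(L+C_3).$$

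Integrating (30), we get $a(L)\ge A_\partial L+c\int_{t_0}^Lt\epsilon\,dt-C$. Since $a$ is nondecreasing, (31) gives
$$|u|\ge A_\partial(L+b_L)\quad\text{on }\Psi(H\cap\{t>L\}),\qquad\text{where }b_L\to\infty.$$
This set has measure at least $ce^{-nL}$. Once $b_L\ge C_3$, we have $(|u|/\|D^mu\|_p)^\beta\ge A_\partial(L+b_L)$ on it.

Since $A_\partial\ge A$, the exponential constant in (5) is $n/A_\partial$. So the integral in (5) is at least $ce^{nb_L}$, which is unbounded. $\quad///$
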